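\documentclass[11pt, oneside]{amsart}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{construction}[thm]{Construction}

\DeclareMathOperator{\stab}{Stab}
\newcommand{\integers}{\mathbb{Z}}

\begin{document}

\title[Cubulating Free Products by Attaching Cubes]{Cubulating Small Cancellation Free Products by Attaching Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a direct proof that a $C'_*(\frac18)$ small-cancellation quotient of a free product of cubulated groups is cubulated. We thicken a wedge of the factors, attach one cube for each relator, and check the link condition.
\end{abstract}

\maketitle

\section{Introduction}

Martin and Steenbock cubulated the $C'_*(\frac16)$ quotients of free products of cubulated groups \cite{MS17}. Following Wise's treatment of the classical case \cite{Wis04}, they construct walls for the quotient and show that the action on the dual cube complex is proper and cocompact. Jankiewicz and Wise gave a shorter proof at $C'_*(\frac1{20})$ \cite[Thm~6.2]{JW22}. It takes its walls from cubical small-cancellation theory \cite{Wis21}, properness from a criterion of Futer and Wise \cite{FW21}, and cocompactness from relative hyperbolicity and the theorems of \cite{Hru10, HW14}. Here we prove the theorem of Jankiewicz and Wise by building the cube complex and inspecting its links. We construct no walls for the quotient, and we use neither cubical small-cancellation theory nor relative hyperbolicity. The classical Greendlinger lemma is quoted once, and is needed only for relators that are proper powers. The argument works at $C'_*(\frac18)$, although it does not reach the constant $\frac16$ of \cite{MS17}.

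The idea is as follows. A cycle of length $2n$ embeds in an $n$-cube with its antipodal edges parallel, so a relator can be killed by attaching a cube instead of a disc. Doing this naively violates the link condition where relators overlap. We therefore first thicken the complex, so that hyperplanes which are near each other along a relator cross. The thickened relator still embeds in its cube, and attaching the cubes now produces flag links. Properness and cocompactness can be read off from the construction.

Several ingredients come from earlier work. The pairing of antipodal edges is from \cite{Wis04}, and our cubes are the ones that relators contribute to the dual complex there. The wedge with long arcs is from \cite{JW22}, and a similar subdivision is called balancing in \cite{MS17}. The plan of modifying a small-cancellation complex until it satisfies a link condition goes back to Gromov \cite{Gro01}, and was carried out for $2$-dimensional, non-cubical complexes by Martin \cite{Mar17} and Brown \cite{Bro16}.

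Section~\ref{sec:background} states the facts we use about cube complexes. Section~\ref{sec:thickening} thickens a CAT(0) cube complex along a family of lines. Section~\ref{sec:cubes} attaches the cubes and verifies the link condition. Section~\ref{sec:free products} produces a family of lines from a presentation over a free product. Section~\ref{sec:main} combines these to prove the main result, Theorem~\ref{thm:main}.

\section{Background on Cube Complexes}\label{sec:background}

\subsection{Nonpositively curved cube complexes}
A cube complex is \emph{nonpositively curved} if the link of every vertex is a flag simplicial complex. It is \emph{CAT(0)} if it is also simply connected. See \cite{BH99}, and \cite{Lea13} for complexes of infinite dimension. We do not assume finite dimension or local finiteness. An action is \emph{proper} if every cube has finite stabilizer. On a locally finite complex this is the same as metric properness.

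Distances and geodesics are taken in the $1$-skeleton. Each hyperplane of a CAT(0) cube complex divides the vertices into two \emph{halfspaces}. Two hyperplanes cross exactly when the four intersections of their halfspaces are nonempty. The distance between two vertices is the number of hyperplanes separating them, and a path is geodesic exactly when no hyperplane crosses it twice. The following is a consequence of \cite[Thm~1.4]{Hag23}, applied to the cubical subdivision.

\begin{thm}\label{thm:bounded}
An automorphism of a CAT(0) cube complex with a bounded orbit fixes a point. In particular, a group acting freely on a CAT(0) cube complex is torsion-free.
\end{thm}

\subsection{The dual cube complex}
Let $\Sigma$ be a partially ordered set with an order-reversing involution $h\mapsto h^*$ such that $h$ and $h^*$ are always distinct and incomparable. An \emph{orientation} chooses one element from each pair $\{h,h^*\}$. It is \emph{consistent} if it never chooses elements $h,k$ with $h<k^*$. We use Sageev's construction \cite{Sag95} in the form given by Roller \cite{Rol98}.

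\begin{thm}\label{thm:dual}
Fix a consistent orientation $o$. The consistent orientations that differ from $o$ on finitely many pairs are the vertices of a CAT(0) cube complex. The cubes at a vertex $z$ correspond to the finite sets of pairs such that reversing any subset of them in $z$ gives a consistent orientation. The distance between two vertices is the number of pairs on which they differ.
\end{thm}

\section{Thickening}\label{sec:thickening}

\subsection{Systems of axes}
In this section and the next, $F$ is a group acting freely on a CAT(0) cube complex $\widetilde X$. The stabilizer of a geodesic line acts freely on that line, so it is cyclic.

\begin{defn}\label{defn:axes}
A \emph{system of axes} is an $F$-invariant set $\mathcal A$ of geodesic lines in $\widetilde X$, forming finitely many orbits, together with elements $R_A\in F$ for $A\in\mathcal A$. We require that $R_A$ translates $A$ by an even distance $2n_A>0$, and that $R_{gA}=gR_A^{\pm1}g^{-1}$ for $g\in F$.

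We list the hyperplanes crossing $A$ in order as $A_i$, $i\in\integers$, and we let $L_A$ be the largest integer with
\[ 2L_A+2<n_A. \]
Two hyperplanes \emph{interact outside $A$} if they are equal, or cross each other, or both cross some axis other than $A$. The system has \emph{small overlaps} if for every axis $A$ and every hyperplane $H$:
\begin{equation}\label{eq:small}
\text{if $A_i$ and $A_j$ both interact with $H$ outside $A$, then $|i-j|\le L_A$.}
\end{equation}
\end{defn}

Fix a system with small overlaps. Taking $H=A_i$ in \eqref{eq:small} shows that $L_A\geq0$, and that:
\begin{equation}\label{eq:far}
\text{if $|i-j|>L_A$, then $A_i,A_j$ are disjoint and cross no common axis but $A$.}
\end{equation}

\subsection{The thickened complex}

\begin{construction}\label{con:thickening}
Call two hyperplanes \emph{close} if they are $A_i$ and $A_j$ for some axis $A$ and some $i,j$ with $|i-j|\le L_A$. For halfspaces of $\widetilde X$, write $h<k$ if $h\subsetneq k$ and the hyperplanes of $h$ and $k$ are not close.

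This relation is transitive. Indeed, suppose $h<k<l$, and suppose the hyperplanes of $h$ and $l$ are $A_i$ and $A_j$ with $|i-j|\le L_A$. The hyperplane of $k$ separates them, so it is $A_m$ for some $m$ between $i$ and $j$. It is then close to $A_i$, which contradicts $h<k$.

An orientation $z$ chooses a halfspace $z(H)$ of each hyperplane $H$, and it is consistent exactly when
\begin{equation}\label{eq:consistent}
z(H)\cap z(K)\neq\emptyset\quad\text{whenever $H$ and $K$ are not close.}
\end{equation}
Each vertex of $\widetilde X$ gives a consistent orientation, by choosing the halfspaces that contain it. Take $o$ to be one of these. The \emph{thickening} $Z$ is the CAT(0) cube complex provided by Theorem~\ref{thm:dual}. The group $F$ acts on $Z$, and the $1$-skeleton of $\widetilde X$ embeds in that of $Z$ equivariantly and isometrically.

A hyperplane of $\widetilde X$ is \emph{reversible} at a vertex $z$ of $Z$ if reversing it gives another vertex. The reversible hyperplanes are the vertices of the link of $z$. By \eqref{eq:consistent}, two of them are adjacent in the link exactly when they cross in $\widetilde X$ or are close.
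\end{construction}

\begin{lem}\label{lem:thickening}
The action of $F$ on $Z$ is free. If $\widetilde X$ is locally finite, so is $Z$. If $F$ acts cocompactly on $\widetilde X$, it acts cocompactly on $Z$.
\end{lem}

\begin{proof}
An element that fixes a point of $Z$ has bounded orbits in $Z$, and hence in $\widetilde X$. It is therefore trivial by Theorem~\ref{thm:bounded}.

Suppose $\widetilde X$ is locally finite, and let $L$ be an upper bound for the numbers $L_A$. Let $z$ be a vertex of $Z$, let $x$ be a vertex of $\widetilde X$ nearest to $z$, and let $H$ be a hyperplane with $z(H)\ne x(H)$. We bound the distance from $x$ to $H$ in $\widetilde X$.

Let $K$ be dual to an edge of $\widetilde X$ at $x$. Then $z(K)=x(K)$, since otherwise the other end of that edge would be nearer to $z$. If $K$ separates $x$ from $H$, then $z(K)\cap z(H)=\emptyset$. In that case $K$ is close to $H$, so fewer than $L$ hyperplanes separate $K$ from $H$. Every hyperplane separating $x$ from $H$ either is such a $K$ or separates such a $K$ from $H$. Hence at most $L\deg(x)$ hyperplanes separate $x$ from $H$, where $\deg(x)$ is the degree in $\widetilde X$.

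Given $x$, there are thus finitely many possibilities for $H$, and so finitely many for $z$. If $z$ is within distance $\rho$ of a fixed vertex of $\widetilde X$, then $x$ is within distance $2\rho$ of it. Hence balls in $Z$ are finite. If $F$ acts cocompactly on $\widetilde X$, then $\widetilde X$ is locally finite and there are finitely many orbits of vertices $x$. So $Z$ is locally finite with finitely many orbits of vertices.
\end{proof}

\section{Attaching Cubes}\label{sec:cubes}

\subsection{The cube of an axis}
Let $A$ be an axis, and write $n=n_A$ and $L=L_A$. Consider the vertices of $Z$ that orient towards $A$ every hyperplane not crossing $A$. They span a subcomplex $B_A$ containing $A$, and $B_A$ is convex by the distance formula in Theorem~\ref{thm:dual}.

We record an orientation of the hyperplanes crossing $A$ as a sequence of signs. The $i$-th sign is $+$ if the chosen halfspace of $A_i$ contains the positive end of $A$, and is $-$ otherwise. A vertex $z$ of $B_A$ is determined by its sequence $(z_i)$. It differs from a vertex of $A$ in finitely many places, so $z_i=+$ for $i\ll0$ and $z_i=-$ for $i\gg0$.

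Let $Q_A$ be the $n$-cube whose vertices are the sequences $f$ with $f_{i+n}=-f_i$ for all $i$. The signs at any $n$ consecutive positions serve as coordinates on $Q_A$. This set of orientations does not depend on how the hyperplanes were listed, so each $g\in F$ induces an isomorphism $Q_A\to Q_{gA}$. Note that $R_A$ acts trivially on $Q_A$.

\begin{lem}\label{lem:embed}
There is an $F$-equivariant family of cubical maps $\phi_A\colon B_A\to Q_A$, each of which embeds $\langle R_A\rangle\backslash B_A$ as a subcomplex of $Q_A$.
\end{lem}

\begin{proof}
For a vertex $z$ of $B_A$, let $a$ be the first index with $z_a=-$, and let $b$ be the last index with $z_b=+$. Then
\begin{equation}\label{eq:width}
-1\le b-a\le L.
\end{equation}
The lower bound holds because $z_{a-1}=+$. If $b-a>L$, then $A_a$ and $A_b$ neither cross nor are close, by \eqref{eq:far}. The line $A$ meets three of the four intersections of their halfspaces, so the fourth, $z(A_a)\cap z(A_b)$, is empty. This contradicts \eqref{eq:consistent}.

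A \emph{window} for $z$ is an interval $J$ of $n$ consecutive integers such that $z_i=+$ to the left of $J$ and $z_i=-$ to the right of $J$. The windows are the intervals $[c,c+n-1]$ with $b-n+1\le c\le a$, and they exist by \eqref{eq:width}. Let $\phi_A(z)$ be the vertex of $Q_A$ that agrees with $z$ on a window. If two windows begin at $c$ and $c+1$, then $z_c=+$ and $z_{c+n}=-$, so they give the same vertex. Thus $\phi_A$ is well defined and equivariant, and $\phi_A(z)$ agrees with $z$ on all of $[b-n+1,a+n-1]$.

If $A_i$ is reversible at $z$, then $b-L\le i\le a+L$, as otherwise reversing it would violate \eqref{eq:width}. There are at most $2L+2<n$ integers in this range, so they lie in an interval $J$ of $n$ consecutive integers. By \eqref{eq:width}, $J$ is a window for $z$. It is then a window for every vertex of every cube of $B_A$ at $z$, since these vertices agree with $z$ outside $J$. On these vertices $\phi_A$ is just restriction to $J$. Hence $\phi_A$ extends to a cubical map that is injective on links.

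It remains to show that $\phi_A(z)$ determines $z$ up to a power of $R_A$. The sequence $\phi_A(z)$ is $+$ on $[b-n+1,a-1]$, and it is $-$ at $a$ and at $b-n$. This maximal run of plus signs has length $n-1-(b-a)\ge n-1-L>\frac n2$. A period of length $2n$ contains exactly $n$ plus signs, so up to translation by multiples of $2n$ there is only one such run. Thus if $\phi_A(z')=\phi_A(z)$, we can translate $z'$ by a power of $R_A$ so that it has the same $a$ and $b$ as $z$. Now $z$ and $z'$ have a common window and agree on it, so $z'=z$.
\end{proof}

\begin{exmp}
If $n=5$ then $L=1$, and $B_A$ is obtained from $A$ by adding a square along each pair of consecutive edges. The vertices of $A$ have the form $\cdots{+}{+}{+}{-}{-}{-}\cdots$, and the new vertices have the form $\cdots{+}{+}{-}{+}{-}{-}\cdots$. The image of $\phi_A$ is a ring of ten squares in the $5$-cube.
\end{exmp}

\subsection{The link condition}

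\begin{thm}\label{thm:attach}
Let $F$ act freely on a CAT(0) cube complex $\widetilde X$, and let $\mathcal A$ be a system of axes with small overlaps. Let $N$ be the normal subgroup generated by the elements $R_A$, and suppose that $N\cap\stab(A)=\langle R_A\rangle$ for each $A$. Then $F/N$ acts properly on a CAT(0) cube complex $C$, and:
\begin{enumerate}
\item the action is cocompact if $F$ acts cocompactly on $\widetilde X$;
\item $C$ is locally finite if $\widetilde X$ is locally finite;
\item the action is free if $\stab(A)=\langle R_A\rangle$ for each $A$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $B=\bigsqcup_A B_A$ and $Q=\bigsqcup_A Q_A$. The inclusions and the maps $\phi_A$ give $F$-equivariant maps $Z\leftarrow B\to Q$. Since $N\cap\stab(A)=\langle R_A\rangle$, the quotient $N\backslash Q$ consists of one cube $Q_A$ for each $N$-orbit of axes, and $N\backslash B$ consists of the corresponding complexes $\langle R_A\rangle\backslash B_A$. By Lemma~\ref{lem:embed}, $N\backslash B$ is a subcomplex of $N\backslash Q$. We attach $N\backslash Q$ to $N\backslash Z$ along this subcomplex to obtain a cube complex with an action of $F/N$:
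\[ C=(N\backslash Z)\cup_{N\backslash B}(N\backslash Q). \]

\emph{The action.} By Lemma~\ref{lem:thickening}, $F/N$ acts freely on $N\backslash Z$. Any other cube of $C$ comes from a unique component $Q_A$ of $N\backslash Q$, so its stabilizer embeds in the finite group $\stab(A)/\langle R_A\rangle$. This gives properness and (3). The complex $Q$ has finitely many $F$-orbits of cubes, so (1) follows from Lemma~\ref{lem:thickening}. The complex $B$ also has finitely many orbits of cubes, by Lemma~\ref{lem:embed}. As $F$ acts freely on $Z$, each vertex of $Z$ lies in only finitely many of the $B_A$, and (2) follows.

\emph{Simple connectivity.} We have $\pi_1(N\backslash Z)=N$. Each cube $Q_A$ is attached along a connected complex with fundamental group $\langle R_A\rangle$. By van Kampen's theorem, attaching it kills the $N$-conjugates of $R_A$. Together these elements generate $N$, so $\pi_1C=1$.

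\emph{The links.} The link of a vertex outside $N\backslash Z$ is a simplex. So let $\Lambda$ be the link in $C$ of the image of a vertex $z\in Z$, and let $\Lambda_0$ be the link of $z$ in $Z$, which is flag. Since $N$ acts freely on $Z$, the preimages of our vertex in $N\backslash B$ correspond bijectively to the axes $A$ with $z\in B_A$. For each such $A$, the link of $\phi_A(z)$ in $Q_A$ is a simplex $\sigma_A$. The link of $z$ in $B_A$ is the full subcomplex of $\Lambda_0$ spanned by the reversible hyperplanes that cross $A$. We obtain $\Lambda$ from $\Lambda_0$ by attaching each $\sigma_A$ along this full subcomplex, which embeds in $\sigma_A$. Call the simplices of $\Lambda_0$ \emph{old} and the others \emph{new}. Each new simplex lies in exactly one $\sigma_A$.

We claim that if $u,v$ are the endpoints of a new edge of $\sigma_A$, then:
\begin{enumerate}
\item[(i)] no other edge of $\Lambda$ joins $u$ and $v$;
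\item[(ii)] every vertex adjacent to both $u$ and $v$ lies in $\sigma_A$.
\end{enumerate}
If $u$ or $v$ is new, then every edge at that vertex lies in $\sigma_A$, and the claim is clear. Otherwise $u=A_i$ and $v=A_j$ for some $i,j$. By fullness they are not adjacent in $\Lambda_0$. So they are not close, and $|i-j|>L_A$. By \eqref{eq:far}, no simplex $\sigma_{A'}$ with $A'\ne A$ contains both of them. This proves (i).

For (ii), suppose that a vertex $t\notin\sigma_A$ is adjacent to $u$ and $v$. If $t$ were a new vertex of some $\sigma_{A'}$, then $\sigma_{A'}$ would contain $u$ and $v$, which we have excluded. So $t$ is a hyperplane $H$, and $H$ does not cross $A$. If the edge joining $H$ to $A_i$ is old, these hyperplanes cross or are close. If it is new, they cross a common axis. Since $H$ does not cross $A$, in every case $A_i$ interacts with $H$ outside $A$. The same holds for $A_j$. This contradicts \eqref{eq:small} and proves the claim.

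Now let $V$ be a finite set of at least two pairwise adjacent vertices of $\Lambda$. If all edges between them are old, then $V$ spans an old simplex, and by fullness it spans no new one. Otherwise two of them are joined by a new edge of some $\sigma_A$. Then $V$ spans a face of $\sigma_A$ by (ii), and it spans no other simplex by (i). In both cases $V$ spans exactly one simplex. Hence $\Lambda$ is a flag simplicial complex, and $C$ is CAT(0).
\end{proof}

\section{Small cancellation over free products}\label{sec:free products}

Let $F=G_1*\cdots*G_r$, where $G_i=\pi_1X_i$ for a nonpositively curved cube complex $X_i$. The factors are torsion-free by Theorem~\ref{thm:bounded}. The following conventions are those of \cite[Ch.~V.9]{LS77}.

\begin{defn}
A nontrivial element $g\in F$ is uniquely a product $h_1\cdots h_\ell$ of nontrivial elements of the factors, called \emph{syllables}, with consecutive syllables in different factors. We write $|g|_*=\ell$. The element is \emph{cyclically reduced} if $h_1$ and $h_\ell$ lie in different factors, and \emph{weakly cyclically reduced} if $h_\ell\ne h_1^{-1}$. A product $P\cdot U$ is \emph{without cancellation} unless the last syllable of $P$ is inverse to the first syllable of $U$.

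Let $R_1,\dots,R_s$ be cyclically reduced. Let $\mathcal R$ be the set of conjugates of the elements $R_j^{\pm1}$, and let $N=\langle\mathcal R\rangle$. Suppose that $R,R'\in\mathcal R$ are distinct and weakly cyclically reduced, and that $R=P\cdot U$ and $R'=P\cdot U'$ without cancellation. Then $P$ is a \emph{piece} of $R$. The presentation $\langle G_1,\dots,G_r\mid R_1,\dots,R_s\rangle$ of $F/N$ is $C'_*(\lambda)$ if $|P|_*<\lambda|R|_*$ for every piece $P$ of every such $R$.
\end{defn}

The further requirement $|R_j|_*>1/\lambda$ of \cite{LS77} is automatic here: the first syllable $h$ of $R_j$ is a piece, as one sees by comparing $R_j$ with $hR_jh^{-1}$. We quote Greendlinger's lemma from \cite[Thm~V.9.3]{LS77}.

\begin{thm}\label{thm:greendlinger}
If the presentation is $C'_*(\frac16)$, then the normal form of each nontrivial element of $N$ has a subword $S$ that is an initial subword of a cyclically reduced $R\in\mathcal R$ with $|S|_*>\frac12|R|_*$.
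\end{thm}

From now on we assume that the presentation is $C'_*(\frac18)$.

\subsection{The axes associated to a presentation}

\begin{construction}\label{con:axes}
Replace each $X_i$ by its cubical subdivision, so that all closed edge paths have even length. As in \cite{JW22}, form a nonpositively curved cube complex $X$ with $\pi_1X=F$ by joining a central vertex to a base vertex of each $X_i$ by an arc of $q$ edges. The number $q$ will be chosen in Lemma~\ref{lem:small}.

Collapsing each copy of each $\widetilde X_i$ in $\widetilde X$ to a point gives an equivariant map $p\colon\widetilde X\to T$ to the Bass--Serre tree. We regard each arc as a single edge of $T$, of length $1$. Along a geodesic in $T$, \emph{central} vertices alternate with \emph{factor} vertices, and each passage through a factor vertex reads one syllable. Each $R\in\mathcal R$ translates a line $T_R\subset T$ by $2\ell(R)$, where $\ell(R)$ is the syllable length of its cyclically reduced conjugates. An element translating a line through the central base vertex is cyclically reduced, and its normal form is read along that line.

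For each nontrivial $h\in G_i$, choose a shortest based edge loop in $X_i$ representing $h$, in such a way that $h^{-1}$ receives the reverse loop. Using these loops at the factor vertices, we lift every line of $T$ to a line of $\widetilde X$, and this lifting is equivariant. The lifted line is geodesic, because it traverses each arc at most once and meets each copy of each $\widetilde X_i$ in at most one geodesic segment. Let $\mathcal A$ be the set of lifts of the lines $T_R$ for $R\in\mathcal R$.
\end{construction}

\begin{lem}\label{lem:overlap}
If $R,R'\in\mathcal R$ and $R'\ne R^{\pm1}$, then $T_R\cap T_{R'}$ has length less than $\frac14\min\{\ell(R),\ell(R')\}$.
\end{lem}

\begin{proof}
Assume $\ell=\ell(R)\le\ell(R')$, and let $m=\lceil\ell/8\rceil$. Suppose the intersection has length at least $\ell/4$. As $\ell/4>2m-2$, it contains a segment of $2m-1$ edges. One endpoint of this segment is central, and after conjugating we may assume it is the base vertex. After inverting $R$ or $R'$ if necessary, both elements translate along the segment away from the base vertex.

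Now $R$ and $R'$ are distinct and cyclically reduced. They have the same first $m-1$ syllables $h_1,\dots,h_{m-1}$, and their next syllables $h_m$ and $h_m'$ lie in the same factor. Writing $h_m'=h_m\cdot(h_m^{-1}h_m')$ shows that $h_1\cdots h_m$ is a piece of $R$, since $h'_m\neq 1$. This contradicts $m\ge\ell/8$.
\end{proof}

In particular, each $A\in\mathcal A$ arises from a unique pair $R^{\pm1}$, and we let $R_A$ be either of these elements. It translates $A$ by
\begin{equation}\label{eq:length}
2n_A=2q\,\ell(R_A)+M_A,
\end{equation}
where $M_A$ is the total length of the loops chosen for the syllables of the corresponding relator. The number $M_A$ is even and independent of $q$. Thus $\mathcal A$ is a system of axes.

\begin{lem}\label{lem:order}
For each $A\in\mathcal A$ we have $N\cap\stab(A)=\langle R_A\rangle$.
\end{lem}

\begin{proof}
We may assume that $p(A)$ contains the base vertex. Since $\stab(A)$ is cyclic, $N\cap\stab(A)=\langle u\rangle$, where $u$ is cyclically reduced and $R_A=u^k$ for some $k\ge1$. Suppose $k\ge2$. Let $S$ and $R$ be obtained by applying Theorem~\ref{thm:greendlinger} to $u$. Then $S$ begins both $R$ and a cyclic permutation of $R_A$. These two elements are distinct, because $|R|_*<2|S|_*\le2|u|_*\le|R_A|_*$. So $S$ is a piece of $R$ with $|S|_*>\frac12|R|_*$, which is impossible.
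\end{proof}

\section{Main theorem}\label{sec:main}

It remains to check condition~\eqref{eq:small}. Let $M$ be an upper bound for the numbers $M_A$.

\begin{lem}\label{lem:small}
If $q>2M+2$, then the system $\mathcal A$ has small overlaps.
\end{lem}

\begin{proof}
A hyperplane of $\widetilde X$ either lies in a copy of some $\widetilde X_i$ or is the midpoint of an edge of an arc. So $p$ maps each hyperplane to a point, and crossing hyperplanes have the same image. Fix an axis $A$ and a hyperplane $H$. Let $\ell=\ell(R_A)$, and let $t$ be the point of the line $p(A)$ nearest to $p(H)$.

Suppose $A_i$ interacts with $H$ outside $A$. If $A_i$ equals or crosses $H$, then $p(A_i)=t$. Otherwise both hyperplanes cross an axis $A'\ne A$. The line $p(A')$ then contains the segment from $p(H)$ to $p(A_i)$, and this segment passes through $t$. Hence $[t,p(A_i)]\subset p(A)\cap p(A')$. The length of this intersection is an integer, and it is less than $\ell/4$ by Lemma~\ref{lem:overlap}. In both cases $p(A_i)$ is within distance $(\ell-1)/4$ of $t$.

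If $A_j$ also interacts with $H$ outside $A$, then $p(A_i)$ and $p(A_j)$ are at distance at most $(\ell-1)/2$. The part of $A$ between $A_i$ and $A_j$ therefore has length at most $q(\ell-1)/2$ within the arcs. It is shorter than a period, so it has length at most $M$ outside the arcs. Using \eqref{eq:length} we obtain
\[ 2|i-j|+2\ \le\ q(\ell-1)+2M+2\ <\ q\ell\ \le\ n_A. \]
Thus $|i-j|\le L_A$.
\end{proof}

As $C'_*(\frac1{20})$ implies $C'_*(\frac18)$, the following contains \cite[Thm~6.2]{JW22}.

\begin{thm}\label{thm:main}
Let $G=\langle G_1,\dots,G_r\mid R_1,\dots,R_s\rangle$ be a $C'_*(\frac18)$ presentation, where $G_i=\pi_1X_i$ for a nonpositively curved cube complex $X_i$. Then $G$ acts properly on a CAT(0) cube complex $C$, and:
\begin{enumerate}
\item the action is cocompact if every $X_i$ is compact;
\item $C$ is locally finite if every $X_i$ is locally finite;
\item the action is free if every $\langle R_j\rangle$ is a maximal cyclic subgroup of $G_1*\cdots*G_r$.
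\end{enumerate}
\end{thm}

\begin{proof}
Carry out Construction~\ref{con:axes} with $q>2M+2$. The group $F$ acts freely on the CAT(0) cube complex $\widetilde X$, and the elements $R_A$ generate $N$. By Lemmas~\ref{lem:order} and~\ref{lem:small}, Theorem~\ref{thm:attach} applies to $G=F/N$. The complex $X$ is compact or locally finite whenever all the $X_i$ are, which gives (1) and (2). If each $\langle R_j\rangle$ is maximal cyclic, then each cyclic group $\stab(A)$ equals $\langle R_A\rangle$, which gives (3).
\end{proof}

\end{document}
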